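# Anyons with contact interactions: construction, stability, and a Lieb–Thirring inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two anyons admit a one-parameter family of contact interactions, the same family that arises in the non-relativistic limit of Dirac–Aharonov–Bohm operators. We construct the corresponding self-adjoint Hamiltonians for any number $N$ of anyons, every fractional statistics and every scattering length. We prove stability of the second kind: when pairs bind, the ground state energy is bounded above and below by negative multiples of $N$. We also prove a Lieb–Thirring inequality for these Hamiltonians, including at the two-body resonance, and obtain them as norm-resolvent limits of Dirac-type operators. The main tool is an exclusion principle derived from Hörmander's $\bar\partial$-estimate and a degree bound for symmetric polynomials.

## 1. Introduction

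Anyons can be described as bosons that each carry an Aharonov–Bohm flux. Away from collisions, their Hamiltonian on $\mathcal H=L^2_{\rm sym}(\mathbb R^{2N})$ is

$$H=\sum_{j=1}^N(-i\nabla_j-\alpha A_j)^2,\qquad A_j=\sum_{k\ne j}\frac{(x_j-x_k)^\perp}{|x_j-x_k|^2}.\tag{1.1}$$

We take $0<\alpha<1$. Up to gauge transformations and complex conjugation, this covers all abelian statistics other than bosons and fermions.

For $N=2$, the self-adjoint realisations of the relative motion are labelled by a condition on the $s$-wave at small separation $s$:

$$\psi(s)=a\,(s^{-\alpha}+\theta s^{\alpha})+o(s).\tag{1.2}$$

The value $\theta=\infty$, meaning no singular term, is the Friedrichs extension. The value $\theta=0$ is a scale-invariant resonance, and for $\theta<0$ the pair binds. Gallone, Michelangeli and Noja [8] proved that, for one particle and one fixed flux, the conditions (1.2) are exactly the non-relativistic limits of the Dirac boundary conditions. (Their $\alpha$ is our $\alpha-\frac12$.)

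We ask whether these conditions define a stable many-body theory. Analogous models suggest that they might not. Three-dimensional bosons with zero-range forces collapse, and for two-dimensional bosons the binding energy is predicted to grow exponentially in $N$ [11].

### Previous results

* The two-anyon problem is completely understood [1, 4, 5, 19].
* For general $N$, the rigorous theory concerns the Friedrichs extension [6]. Lundholm and Solovej [18] proved a Lieb–Thirring inequality for it when $\alpha$ is a fraction with odd numerator. After improvements in [13], Lundholm and Seiringer [17] proved it for all $\alpha$. Girardot and Rougerie [9] treated fermions with smeared fluxes.
* Stability with attraction is known for the mean-field Chern–Simons–Schrödinger functional, by work of Ataei, Lundholm and Nguyen; see [16].
* For $N\ge3$ and finite $\theta$, I know of no earlier construction of a semibounded self-adjoint Hamiltonian. Ataei, Lundholm and Girardot [3, §1.3.1] describe the extension theory for general $N$ as "still poorly understood". They treat states with the singularity $s^{-\alpha}$, which they call kreinyons, as generalised solutions. The basic such state is not even square integrable once $\alpha N\ge2$.
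* Resonant anyon gases are studied in physics as models of anyon superconductivity. The three-component gas of [14] is found to have zero energy density at resonance, so exclusion at resonance cannot be taken for granted.

### What is new

For all $N$, all $\alpha\in(0,1)$ and all $\theta\in\mathbb R$, we construct the Hamiltonian, prove stability with the optimal dependence on $N$ and $\theta$, and prove a Lieb–Thirring inequality. No regularising potential is added.

## 2. Results

Identify $x_j$ with $z_j\in\mathbb C$, and write $\bar\partial_j=\partial/\partial\bar z_j$. Let $N\ge2$, and let $\Sigma_3\subset\mathbb C^N$ be the set where at least three coordinates coincide. Put

$$w=\prod_{i<j}|z_i-z_j|^{-\alpha},\qquad \mathcal C=\{\Psi=wf:\ f\in C_c^\infty(\mathbb C^N\setminus\Sigma_3)\text{ symmetric}\}.$$

The function $f$ need not vanish at pair collisions. Outside $\Sigma_3$, collisions occur in disjoint pairs, so $w^2$ is locally integrable there. Thus $\mathcal C$ is a dense subspace of $\mathcal H$. Define

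$$B\Psi=(-2i\,w\,\bar\partial_jf)_{j=1}^N,\qquad q_j=4w^2|\bar\partial_jf|^2,\qquad Q(\Psi)=\|B\Psi\|^2=\sum_j\int q_j .$$

Away from collisions, the $j$-th component of $B$ is $\Pi_1+i\Pi_2$, where $\Pi=-i\nabla_j-\alpha A_j$. The magnetic field vanishes there, so $B^*B$ acts as (1.1). As a differential operator on an open set of full measure, $B$ is closable. We keep the notation $B,Q$ for the closures and denote their domain by $\mathcal Q$.

This factorisation goes back to Aharonov and Casher [2]. It was used for anyons in [10] and for measure-valued fields in [7].

For $\Psi\in\mathcal C$, let $a_{ij}=\lim_{z_j\to z_i}|z_i-z_j|^\alpha\Psi$, a function of the $N-1$ remaining positions. The *contact* of $\Psi$ is

$$T(\Psi)=\sum_{i<j}\int_{\mathbb C^{N-1}}|a_{ij}|^2 .$$

For normalised $\Psi$, the one-body density is $\varrho(z)=N\int|\Psi(z,z_2,\dots,z_N)|^2\,dz_2\cdots dz_N$. **Throughout, $C$ denotes a positive constant depending at most on $\alpha$.**

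**Theorem A.** For all $N$ and all normalised $\Psi\in\mathcal C$,

$$T(\Psi)\le C\,N^\alpha Q(\Psi)^{1-\alpha},\tag{2.1}$$

$$\int\varrho^2+\int|\nabla\sqrt\varrho|^2\le C\,Q(\Psi).\tag{2.2}$$

Consequently $T$ extends continuously to $\mathcal Q$, and both inequalities hold on $\mathcal Q$.

**Theorem B.** For every $\theta\in\mathbb R$, the form $Q_\theta=Q+8\pi\alpha\theta\,T$ is closed and bounded below on $\mathcal Q$. Its self-adjoint operator $H_\theta$ has the following properties.

1. It extends the operator (1.1) defined on smooth symmetric functions compactly supported away from collisions. Every element of its domain satisfies (1.2) at simple pair collisions, in the sense of (8.2) below.
2. If $\theta\ge0$, then $H_\theta\ge0$. If $\theta<0$, then
$$-C|\theta|^{1/\alpha}N\le\inf\operatorname{spec}H_\theta\le-C^{-1}|\theta|^{1/\alpha}N .$$
3. With $\theta_-=\max(-\theta,0)$, every normalised $\Psi\in\mathcal Q$ satisfies
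$$Q_\theta(\Psi)\ge C^{-1}\int\varrho^2-C\,\theta_-^{1/\alpha}N .$$

In particular, the resonant gas ($\theta=0$) confined to a region $\Omega$ has energy at least $C^{-1}N^2/|\Omega|$, like a Fermi gas. Restricting (2.2) to functions supported away from collisions recovers the inequality of [17], though without its dependence on $\alpha$. Section 9 extends the non-relativistic limit of [8] to $H_\theta$.

Our choice of $\mathcal C$ imposes the Friedrichs condition at triple collisions. Some condition there is needed. For $N=3$ and $\frac12\le\alpha<\frac23$, a test function $f$ equal to $1$ near a triple collision has $\|wf\|<\infty$ and $Q(wf)<\infty$, but $T(wf)=\infty$. We do not classify extensions with further many-body boundary conditions.

### Idea of the proof

The form $Q$ controls only antiholomorphic derivatives, so locally it has an infinite-dimensional kernel. We show that square integrability and symmetry force an element of this kernel, in $n$ variables, to vanish to high order when all $n$ particles meet. It therefore concentrates near the boundary of a disc, at a rate quadratic in $n$. On the other hand, $n$ particles always leave empty annuli of relative width about $1/n$. Together these facts give a Hardy inequality for large clusters, uniformly in $N$ (§§3–5). We then descend from large clusters to pairs (§6).

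## 3. Local exclusion

Let $m$ be the integer with $m\alpha<2\le(m+1)\alpha$, and set

$$\kappa=2/m-\alpha>0,\qquad \Delta_n=\prod_{1\le i<j\le n}(z_i-z_j).$$

The degree bound in the next lemma is familiar from the Read–Rezayi quantum Hall states [20], whose relevance to anyons was pointed out in [15]. We include a proof.

**Lemma 3.1.** If $P\ne0$ is a symmetric holomorphic polynomial on $\mathbb C^n$ and $|P|^2|\Delta_n|^{-2\alpha}$ is locally integrable, then $\deg P\ge n^2/m-n$.

*Proof.* The function $|\Delta_{m+1}|^{-2\alpha}$ is homogeneous of degree $-\alpha m(m+1)\le-2m$ in $2m$ real relative coordinates. It is therefore not integrable near the total collision. Hence $P$ vanishes whenever $m+1$ variables coincide.

We prove the bound for all nonzero symmetric polynomials with this vanishing property, by induction on $n$. It is trivial for $n\le m$. For $n>m$, let $p\in\{1,\dots,m\}$ be maximal such that

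$$g(z,z_{p+1},\dots,z_n)=P(z,\dots,z,z_{p+1},\dots,z_n)\not\equiv0 .$$

For $j>p$, the polynomial $P$ vanishes on $\{z_1=\dots=z_p=z_j\}$. On this set the derivatives $\partial_1P,\dots,\partial_pP,\partial_jP$ are equal, by symmetry. Their sum is a tangential derivative, so it is zero, and each of them vanishes. Thus

$$g=h\prod_{j>p}(z-z_j)^2$$

for a polynomial $h$. For a suitable fixed $z$, $h$ is a nonzero symmetric polynomial in $n-p$ variables with the same vanishing property. By induction,

$$\deg P\ge2(n-p)+\frac{(n-p)^2}m-(n-p)=\frac{n^2}m-n+(2n-p)\Big(1-\frac pm\Big).$$

The last term is nonnegative. ∎

We use the following theorem of Hörmander [12, Theorem 2.2.3]. Let $\Omega\subset\mathbb C^n$ be a bounded pseudoconvex open set, and let $\varphi$ be plurisubharmonic on $\Omega$. For every $\bar\partial$-closed $(0,1)$-form $v\in L^2(\Omega,e^{-\varphi})$, there is a solution of $\bar\partial u=v$ with

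$$\int_\Omega|u|^2e^{-\varphi}\le e\,(\operatorname{diam}\Omega)^2\int_\Omega|v|^2e^{-\varphi}.$$

Write $D(x,R)$ for the open disc with centre $x$ and radius $R$.

**Lemma 3.2.** Let $D=D(x,R)$, $0<t<1$, and $S\subset\{1,\dots,N\}$ with $|S|=n$. Fix the particles not in $S$ at distinct points outside $\overline D$. Every symmetric Lipschitz function $g$ of $(z_j)_{j\in S}\in D^n$ satisfies

$$\int_{D(x,tR)^n}|g|^2w^2\le2t^{\kappa n^2}\int_{D^n}|g|^2w^2+32e\,nR^2\sum_{j\in S}\int_{D^n}|\bar\partial_jg|^2w^2 .$$

*Proof.* Take $x=0$ and assume that the right side is finite. For each $k\notin S$, choose a branch of $(z-z_k)^{-\alpha}$ on $D$. This gives $w=|\Delta_n|^{-\alpha}|G|$ on $D^n$, with $G$ holomorphic, symmetric and nowhere zero. Put $F=Gg$, and let $\|\cdot\|_t$ be the norm of $L^2((tD)^n,|\Delta_n|^{-2\alpha})$.

Apply Hörmander's theorem with $\varphi=2\alpha\log|\Delta_n|$ and $v=\bar\partial F$. We obtain $F=h+u$, with $h$ holomorphic and

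$$\|u\|_1^2\le4e\,nR^2\|\bar\partial F\|_1^2 .$$

By averaging over permutations, we may take $u$ and $h$ symmetric.

Expand $h=\sum_\nu h_\nu$ into homogeneous polynomials of degree $\nu$. Parseval's identity for simultaneous rotations gives $\|h\|_t^2=\sum_\nu\|h_\nu\|_t^2$, also for $t=1$. Each nonzero $h_\nu$ therefore satisfies the hypothesis of Lemma 3.1. By scaling,

$$\|h_\nu\|_t^2=t^{2\nu+2n-\alpha n(n-1)}\|h_\nu\|_1^2\le t^{\kappa n^2}\|h_\nu\|_1^2 .$$

Hence $\|F\|_t\le t^{\kappa n^2/2}\|F\|_1+2\|u\|_1$. Squaring proves the lemma. ∎

## 4. Point configurations

In this section $z_1,\dots,z_N$ are fixed distinct points, and all constants are absolute.

Let $r_k(x)$ be the $k$-th smallest of the distances $|z_j-x|$, with $r_k=\infty$ for $k>N$. For $k\le N$ this is a $1$-Lipschitz function of $x$. Let $n(x,R)$ be the number of particles in $D(x,R)$, and let $d(x,R)$ be the diameter of that set of particles. Fix $3\le K\le N$ and put

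$$r=r_K,\qquad W=\int_{\mathbb C}\frac{dx}{r(x)^4}=4\iint\mathbf 1[n(x,R)\ge K]\,\frac{dx\,dR}{R^5}<\infty .$$

We write $\mathcal M$ for the centred Hardy–Littlewood maximal operator on $\mathbb C$.

**Lemma 4.1.**

(a) $\sum_jr(z_j)^{-2}\le7KW$.

(b) If $n(x,R)\ge K$, then $n(x,R)\le3K\int_{D(x,2R)}r^{-2}$.

(c) For each $j$ and each $k\le N$, at most $6k$ indices $i$ satisfy $|z_i-z_j|\le r_k(z_i)$.

*Proof.* Let $D_j=D(z_j,r(z_j)/2)$. For $y\in D_j$ we have $|y-z_j|<r(y)\le\frac32r(z_j)$. So each point lies in fewer than $K$ of these discs, and

$$\int_{D_j}r^{-4}\ge\frac{4\pi}{81}\,r(z_j)^{-2},\qquad\int_{D_j}r^{-2}\ge\frac\pi9 .$$

Summing the first bound gives (a). In (b), each $z_j\in D(x,R)$ has $r(z_j)<2R$, so $D_j\subset D(x,2R)$. Summing the second bound gives (b).

Part (c) is Stone's cone argument [21]. Divide the plane into six half-open sectors of angle $\pi/3$ at $z_j$. Suppose one sector contains $k$ such points other than $z_j$, and let $z_i$ be a farthest one from $z_j$. All $k$ points are then at distance less than $|z_i-z_j|$ from $z_i$. This contradicts $|z_i-z_j|\le r_k(z_i)$. ∎

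**Lemma 4.2.** There are absolute constants $M\in\mathbb N$ and $\eta\in(0,1)$ with the following property. For $L\ge1$, put $t=2^{-1/(2MK)}$ and $\sigma=\eta e^{-L}$, and define

$$\mathcal E=\{(x,R):K\le n(x,R)\le MK,\ \ d(x,R)\ge\eta R,\ \ n(x,tR)=n(x,R)\},$$

$$\mathcal F=\{(x,R):K\le n(x,R)\le MK,\ \ d(x,R)\ge\sigma R\}.$$

Then, with $c_0=(\log2)/64$,

$$\iint_{\mathcal E}\frac{dx\,dR}{R^5}\ge c_0W,\tag{4.1}$$

$$\iint_{\mathcal F}\mathbf 1[z_j\in D(x,R)]\,\frac{dx\,dR}{R^3}\le CKL\quad\text{for each }j,\tag{4.2}$$

$$\iint_{\mathcal F}d(x,R)^{-2}\,\frac{dx\,dR}{R^3}\le CLW.\tag{4.3}$$

*Proof of (4.1).* Let $\mathcal G=\{x:\mathcal M(r^{-3})(x)\le A\,r(x)^{-3}\}$. Outside $\mathcal G$ we have $r^{-4}\le A^{-4/3}\mathcal M(r^{-3})^{4/3}$. By the maximal theorem in $L^{4/3}$, we can fix an absolute $A\ge1$ such that $\int_{\mathcal G}r^{-4}\ge W/2$.

Let $x\in\mathcal G$ and $b=r(x)$. Then

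$$\int_{D(x,4b)}r^{-3}\le16\pi A/b.\tag{4.4}$$

Since $r\le5b$ on this disc, Lemma 4.1(b) gives $n(x,2b)\le MK$, where $M=\lceil240\pi A\rceil$.

Now let $b<R<2b$ and $d=d(x,R)$. Suppose $d\le b$. The disc of radius $d$ about any particle in $D(x,R)$ lies in $D(x,4b)$, and $r\le2d$ on it. So (4.4) gives $\pi/(8d)\le16\pi A/b$. Thus $d\ge\eta R$ with $\eta=1/(256A)$, and this also holds if $d>b$.

It follows that $(x,R)\in\mathcal E$ unless some particle satisfies $tR\le|z_j-x|<R$. Each of the at most $MK$ particles in $D(x,2b)$ excludes a set of radii of $dR/R$-measure at most $\log(1/t)$. The remaining radii in $(b,2b)$ have measure at least $\frac12\log2$. Therefore

$$\int\mathbf 1_{\mathcal E}(x,R)\,\frac{dR}{R^5}\ge\frac{\log2}{32}\,r(x)^{-4}.$$

Integrate over $x\in\mathcal G$.

*Proof of (4.2).* Let $b=r_{MK+1}(z_j)$, possibly infinite. Suppose $(x,R)\in\mathcal F$ and $z_j\in D(x,R)$.

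If $R\le b/2$, some $i\ne j$ satisfies $\sigma R/2\le|z_i-z_j|<2R\le b$. At most $MK$ indices $i$ have $|z_i-z_j|<b$. Each allows a set of radii of $dR/R$-measure at most $\log(4/\sigma)$, and $x$ ranges over a set of area at most $\pi R^2$. The contribution is at most $\pi MK\log(4/\sigma)$.

If $R>b/2$, the closed disc of radius $b$ about $z_j$ contains more than $MK$ particles, so it is not contained in $D(x,R)$. Hence $R-b\le|x-z_j|<R$, which is a set of area at most $2\pi Rb$. The contribution is at most $\int_{b/2}^\infty2\pi bR^{-2}\,dR=4\pi$.

*Proof of (4.3).* Let $(x,R)\in\mathcal F$, so that $\sigma R\le d\le2R$. We have $r\le2d$ on a disc of radius $d$ contained in $D(x,3R)$. Restricting the following integral to that disc and to $2d<s<3d$ shows that

$$d^{-2}\le C\int_{D(x,3R)}\int_{\sigma R}^{6R}\mathbf 1[r(y)<s]\,\frac{ds\,dy}{s^5}.$$

For fixed $(y,s)$, the integral of $R^{-3}\,dx\,dR$ over $|x-y|<3R$ and $s/6\le R\le s/\sigma$ equals $9\pi\log(6/\sigma)$. Fubini's theorem gives (4.3). ∎

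## 5. A Hardy inequality for large clusters

In §§5–7, $\Psi=wf\in\mathcal C$ is normalised, $Q=Q(\Psi)$, and $\langle X\rangle=\int X|\Psi|^2$.

**Proposition 5.1.** There is an integer $K=K(\alpha)\ge3$ such that, for all $N$,

$$\Big\langle\int_{\mathbb C}r_K(x)^{-4}\,dx\Big\rangle+\Big\langle\sum_jr_K(z_j)^{-2}\Big\rangle\le CQ.\tag{5.1}$$

*Proof.* The left side vanishes if $N<K$, so assume $N\ge K$. The support of $f$ is compact and disjoint from $\Sigma_3$. Hence $W$ is bounded on it, and $\langle W\rangle<\infty$.

Fix $(x,R)$ and a set $S$ with $K\le|S|\le MK$. Let $d$ be the diameter of $\{z_j\}_{j\in S}$, and put

$$\chi=\min\Big\{1,\ \frac1L\Big(\log\frac d{\sigma R}\Big)_+\Big\}.$$

This function is symmetric and Lipschitz. It vanishes for $d\le\sigma R$, equals $1$ for $d\ge\eta R$, and satisfies $|\nabla\chi|^2\le2L^{-2}d^{-2}$.

Apply Lemma 3.2 to $g=\chi f$, with $t$ as in Lemma 4.2. Integrate the other particles over the complement of $\overline{D(x,R)}$, and sum over $S$. Different sets $S$ give disjoint regions of configuration space, so

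$$\langle\mathbf 1_{\mathcal E}(x,R)\rangle\le2t^{\kappa K^2}\langle\mathbf 1[n(x,R)\ge K]\rangle+C_1KR^2\int\mathbf 1_{\mathcal F}(x,R)\Big(\sum_{j:\,z_j\in D(x,R)}q_j+\frac{|\Psi|^2}{L^2d(x,R)^2}\Big).$$

Integrate against $R^{-5}\,dx\,dR$ and use Lemma 4.2:

$$c_0\langle W\rangle\le2^{-\kappa K/(2M)}\langle W\rangle+C_2K^2L\,Q+C_2KL^{-1}\langle W\rangle .$$

The constants $c_0,M,C_1,C_2$ are absolute. Choose $K$ so that $2^{-\kappa K/(2M)}\le c_0/4$, and then $L$ so that $C_2K/L\le c_0/4$. This gives $\langle W\rangle\le CQ$. Lemma 4.1(a) bounds the second term in (5.1). ∎

From now on $K$ has this value.

## 6. The contact estimate

We need a diamagnetic inequality on complex lines.

**Lemma 6.1.** Let $\Omega\subset\mathbb C$ be open, and let $p>0$ have harmonic logarithm on $\Omega$. If $g$ is Lipschitz with compact support in $\Omega$, then

$$\int|\nabla(p|g|)|^2\le4\int p^2|\bar\partial g|^2 .$$

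*Proof.* Put $u=pg$ and $\Pi=-i\nabla+\nabla^\perp\log p$. Then $(\Pi_1+i\Pi_2)u=-2ip\,\bar\partial g$. The components of $\Pi$ commute because $\Delta\log p=0$. Integration by parts shows that the right side equals $\int|\Pi u|^2$. Finally, $|\Pi u|\ge|\nabla|u||$ almost everywhere. ∎

Set

$$\gamma=2-2\alpha\in(0,2),\qquad I_k=\Big\langle\sum_i\min\{1,r_k(z_i)\}^{-\gamma}\Big\rangle .$$

Proposition 5.1 gives $I_K\le N+CQ$. We will show that

$$I_k\le N+C(Q+I_{k+1})\quad(3\le k<K),\qquad T(\Psi)\le C(Q+I_3).\tag{6.1}$$

If $k>N$ then $I_k=N$, so assume $k\le N$. For a set $S\ni i$ with $|S|=k$, put

$$b=\min\Big\{1,\min_{j\notin S}|z_j-z_i|\Big\},\qquad U_{i,S}=\Big\{\max_{j\in S}|z_j-z_i|<b\Big\}.$$

On $U_{i,S}$, the set $S$ consists of the $k$ particles nearest to $z_i$, and $b=\min\{1,r_{k+1}(z_i)\}$. For fixed $i$ and $k$, the sets $U_{i,S}$ are disjoint, and their union is $\{r_k(z_i)<1\}$ up to a null set. By Lemma 4.1(c),

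$$\sum_i\sum_{S\ni i,\,|S|=k}\int_{U_{i,S}}\Big(\sum_{j\in S}q_j+b^{-\gamma}|\Psi|^2\Big)\le6kQ+I_{k+1}.\tag{6.2}$$

In both arguments below we first fix $z_i$ and the particles outside $S$, which fixes $b$. Let $\chi\in C_c^\infty(D(0,b))$ equal $1$ on $D(0,b/2)$, with $0\le\chi\le1$ and $|\nabla\chi|\le C/b$.

**Clusters with $3\le k<K$.** Write $z_j=z_i+sv_j$ for $j\in S\setminus\{i\}$, where $s\in\mathbb C$ and the entry of $v$ of largest modulus equals $1$. In these coordinates Lebesgue measure is $|s|^{2(k-2)}\,d^2s\,dv$. The set $U_{i,S}$ becomes $\{|s|<b\}$, and $r_k(z_i)=|s|$ on it.

For almost every $v$, the function $p(s)=|s|^{k-2}w$ has harmonic logarithm on $0<|s|<b$. Since $k\ge3$, the function $f$ vanishes near $s=0$. So Lemma 6.1 applies to $g=\chi f$.

Since $\gamma<2$, the Hölder and Sobolev inequalities give

$$\int|s|^{-\gamma}|u|^2\le Cb^{2-\gamma}\int|\nabla u|^2,\qquad u\in H_0^1(D(0,b)).$$

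Apply this to $u=p|\chi f|$. Use $b\le1$, the bound $4w^2|\bar\partial_sf|^2\le k\sum_{j\in S}q_j$, and the bound $|s|^{-\gamma}\le4b^{-\gamma}$ where $\chi\ne1$. Integrating over the remaining variables yields

$$\int_{U_{i,S}}r_k(z_i)^{-\gamma}|\Psi|^2\le C\int_{U_{i,S}}\Big(\sum_{j\in S}q_j+b^{-\gamma}|\Psi|^2\Big).$$

With (6.2), this proves the first part of (6.1).

**Pairs.** Let $S=\{i,j\}$ and $s=z_j-z_i$. On $|s|<b$ we have $w=|s|^{-\alpha}|G(s)|$ with $G$ holomorphic. Put $F=Gf$, so that $|a_{ij}|=|F(0)|$. The Cauchy–Pompeiu formula reads

$$F(0)=-\frac1\pi\int\frac{\bar\partial(\chi F)}s\,d^2s .$$

Since $\int_{|s|<b}|s|^{2\alpha-2}\,d^2s=\pi b^{2\alpha}/\alpha$, the Cauchy–Schwarz inequality gives

$$|a_{ij}|^2\le\frac{b^{2\alpha}}{\pi\alpha}\int|\bar\partial(\chi F)|^2|s|^{-2\alpha}\,d^2s\le C\int_{|s|<b}\big(q_j+b^{-\gamma}|\Psi|^2\big)\,d^2s .$$

Integrate over the other variables, sum over pairs, and use (6.2) with $k=2$. This proves the second part of (6.1).

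**Proof of (2.1).** Downward induction in (6.1) gives $T(\Psi)\le C(Q+N)$. The unitary dilation $\Psi\mapsto\ell^{-N}\Psi(\cdot/\ell)$ preserves $\mathcal C$ and acts by

$$Q\mapsto\ell^{-2}Q,\qquad T\mapsto\ell^{2\alpha-2}T.\tag{6.3}$$

Hence $T(\Psi)\le C(\ell^{-2\alpha}Q+\ell^{2-2\alpha}N)$ for all $\ell>0$. Optimising over $\ell$ gives (2.1). ∎

## 7. The Lieb–Thirring inequality

### 7.1. The gradient of the density

In general $|\Psi|\notin H^1$, so the usual Hoffmann-Ostenhof argument does not apply. Instead, we translate each particle together with a cluster that contains it.

Assume first that $N\ge K$. Fix $i$ and write $r=r_K(z_i)$. For $S\ni i$ with $|S|<K$, define

$$g_S=\Big(\min_{j\notin S}|z_j-z_i|-\max_{j\in S}|z_j-z_i|-\frac r{2K}\Big)_+,\qquad\chi_S=\frac{g_S}{(\sum_{S'}g_{S'}^2)^{1/2}} .$$

Each $g_S$ is Lipschitz on $\mathbb C^N$ with an absolute constant. At any configuration, at most one $g_S$ of each cardinality is nonzero. The gaps $r_{k+1}(z_i)-r_k(z_i)$, $1\le k<K$, sum to $r$, so $\max_Sg_S\ge r/(2K)$. The $\chi_S$ are therefore locally Lipschitz outside $\Sigma_3$, and almost everywhere

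$$\sum_S\chi_S^2=1,\qquad\sum_S|\nabla\chi_S|^2\le Cr^{-2}.$$

For each $S$, use the coordinates $s=z_i$, $(z_j-z_i)_{j\in S\setminus\{i\}}$ and $(z_j)_{j\notin S}$. Varying $s$ translates the cluster $S$ rigidly.

For almost every value of the other coordinates, $\log w$ is harmonic in $s$, except at the finitely many points where a particle of $S$ meets a particle outside $S$. The function $\chi_Sf$ vanishes near those points. With $u_S=\chi_S|\Psi|$, Lemma 6.1 gives

$$\int|\nabla_su_S|^2\le4\int w^2\Big|\sum_{j\in S}\bar\partial_j(\chi_Sf)\Big|^2\le C\int\Big(\chi_S^2\sum_{j\in S}q_j+|\nabla\chi_S|^2|\Psi|^2\Big).$$

Now $\sqrt{\varrho(s)/N}$ is the norm of the vector $(u_S(s,\cdot))_S$ in $\bigoplus_SL^2$. The gradient of a norm is bounded by the norm of the gradient. Also, $\chi_S\ne0$ and $j\in S$ imply $|z_j-z_i|\le r_K(z_i)$. Thus

$$\frac1N\int|\nabla\sqrt\varrho|^2\le C\int\sum_{j:\,|z_j-z_i|\le r_K(z_i)}q_j+C\langle r_K(z_i)^{-2}\rangle .$$

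Sum over $i$, and use Lemma 4.1(c) and Proposition 5.1. We obtain

$$\int|\nabla\sqrt\varrho|^2\le CQ.\tag{7.1}$$

If $N<K$, the same argument works with the single set $S=\{1,\dots,N\}$ and $\chi_S=1$.

### 7.2. Proof of (2.2)

If $N\le2K$, combine (7.1) with the Gagliardo–Nirenberg inequality $\int\varrho^2\le CN\int|\nabla\sqrt\varrho|^2$.

If $N>2K$, let $\ell(x)$ be the largest radius with $\int_{D(x,\ell(x))}\varrho=2K$. This function is positive, finite and $1$-Lipschitz. Put $V(y)=\langle r_K(y)^{-2}\rangle$. Taking expectations in Lemma 4.1(b) gives

$$2K\le K+3K\int_{D(x,2\ell(x))}V,$$

so $\ell^{-2}\le12\pi\,\mathcal MV$. The maximal theorem in $L^2$, Jensen's inequality and Proposition 5.1 yield

$$\int\ell^{-4}\le C\int V^2\le C\langle W\rangle\le CQ.\tag{7.2}$$

The disc $D_x=D(x,\ell(x)/2)$ carries mass at most $2K$. The Gagliardo–Nirenberg inequality on this disc gives

$$\int_{D_x}\varrho^2\le C\Big(\int_{D_x}|\nabla\sqrt\varrho|^2+\ell(x)^{-2}\Big).\tag{7.3}$$

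If $y\in D_x$, then $\frac12\ell(x)\le\ell(y)\le\frac32\ell(x)$. Conversely, $|x-y|<\ell(y)/3$ implies $y\in D_x$. Hence $\int\mathbf 1[y\in D_x]\,\ell(x)^{-2}\,dx$ lies between two positive absolute constants.

Integrating (7.3) against $\ell(x)^{-2}\,dx$ and using (7.1) and (7.2), we find

$$\int\varrho^2\le C\int|\nabla\sqrt\varrho|^2+C\int\ell^{-4}\le CQ .$$

This proves (2.2) on $\mathcal C$. Inequality (2.1) extends to $\mathcal Q$ by continuity. Inequality (2.2) extends by lower semicontinuity, since convergence of $\Psi$ in $L^2$ implies convergence of $\sqrt\varrho$ in $L^2$. Theorem A is proved. ∎

## 8. Proof of Theorem B

**Closedness and lower bounds.** By (2.1) and Young's inequality,

$$8\pi\alpha|\theta|\,T(\Psi)\le\tfrac12Q(\Psi)+C|\theta|^{1/\alpha}N\|\Psi\|^2.\tag{8.1}$$

Thus $Q_\theta$ is closed and bounded below on $\mathcal Q$. Together with $T\ge0$ and (2.2), this gives part 3 and the lower bounds in part 2.

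**Upper bound.** Let $\theta<0$, and take a normalised two-particle state in $\mathcal C$ with $T>0$. Dilate it by a large fixed multiple of $|\theta|^{-1/(2\alpha)}$. By (6.3), its energy is then at most $-C^{-1}|\theta|^{1/\alpha}$.

Place $\lfloor N/2\rfloor$ translates of this state in discs with disjoint closures. If $N$ is odd, put one more particle, with arbitrarily small kinetic energy, in a further disc.

On the corresponding product of discs, the factors of $w$ linking different discs equal $|G|$. Here $G$ is holomorphic, nowhere zero, and symmetric within each pair. Let $f$ be $G^{-1}$ times the product of the individual functions $f$, and symmetrise. Distinct permuted copies have disjoint supports, and $G$ commutes with every $\bar\partial_j$. The energies therefore add exactly, which completes part 2.

**The extension property.** Suppose $\Psi$ is smooth, symmetric and compactly supported away from collisions. For $\Phi\in\mathcal C$ we have $T(\Phi,\Psi)=0$, and integration by parts gives $Q(\Phi,\Psi)=\langle\Phi,H\Psi\rangle$. Hence $H_\theta\Psi=H\Psi$.

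**The boundary condition.** Consider a configuration whose only collision is $z_1=z_2$. Use the coordinates

$$\zeta=z_1-z_2,\qquad y=\big(\tfrac12(z_1+z_2),z_3,\dots,z_N\big)$$

on a small neighbourhood $U=\{|\zeta|<\varepsilon\}\times Y$, with $Y$ a ball. On $U$ we have $w=|\zeta|^{-\alpha}|G|$, where $G$ is holomorphic, nowhere zero and even in $\zeta$. Multiplication by $G/|G|$ is the smooth gauge transformation that removes the vector potentials of all other pairs.

For $\xi\in C_c^\infty(Y)$, define

$$\psi(s)=\frac1{2\pi}\int_0^{2\pi}\!\!\int_Y\overline{\xi(y)}\,\Big(\frac G{|G|}\Psi\Big)(se^{i\phi},y)\,dy\,d\phi .$$

The precise meaning of part 1 is this: for every $\Psi\in\operatorname{dom}H_\theta$ and every $\xi$, there is $a\in\mathbb C$ such that

$$\psi(s)=a\,(s^{-\alpha}+\theta s^\alpha)+o(s)\qquad(s\downarrow0).\tag{8.2}$$

To prove it, put $u=s^\alpha\psi$ and $F=G\Psi/w$. Since $2\bar\partial_\zeta=e^{i\phi}(\partial_s+is^{-1}\partial_\phi)$,

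$$u'(s)=\frac1\pi\iint\overline{\xi}\,e^{-i\phi}\,\bar\partial_\zeta F\,dy\,d\phi .$$

Thus $u$ and $u'$ belong to $L^2((0,\varepsilon),s^{1-2\alpha}ds)$ and depend continuously on $\Psi\in\mathcal Q$. Because $s^{2\alpha-1}$ is integrable, $u$ is absolutely continuous up to $0$, and $u(0)$ also depends continuously on $\Psi$.

Let $\chi\in C_c^\infty([0,\varepsilon))$ be real and constant near $0$. Let $\Phi\in\mathcal C$ be the symmetric extension of $wG^{-1}\chi(|\zeta|)\xi(y)$ to the $N!/2$ disjoint permuted copies of $U$. In our coordinates,

$$|\bar\partial_1F|^2+|\bar\partial_2F|^2=2|\bar\partial_\zeta F|^2+\tfrac12|\bar\partial_{y_1}F|^2 .$$

After division by $N!/2$, the identity $Q_\theta(\Phi,\Psi)=\langle\Phi,H_\theta\Psi\rangle$ becomes

$$4\pi\int_0^\varepsilon\chi'u'\,s^{1-2\alpha}ds+8\pi\alpha\theta\,\chi(0)u(0)=\int_0^\varepsilon\chi v\,s^{1-2\alpha}ds .$$

Here $v\in L^2(s^{1-2\alpha}ds)$ is independent of $\chi$. It collects $H_\theta\Psi$ and the terms with $y$-derivatives.

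It follows that $(s^{1-2\alpha}u')'=-vs^{1-2\alpha}/(4\pi)$, and that $s^{1-2\alpha}u'\to2\alpha\theta\,u(0)$ as $s\downarrow0$. By the Cauchy–Schwarz inequality,

$$s^{1-2\alpha}u'(s)=2\alpha\theta\,u(0)+o(s^{1-\alpha}).$$

Integrating gives $u(s)=u(0)(1+\theta s^{2\alpha})+o(s^{1+\alpha})$, which is (8.2). ∎

## 9. The non-relativistic limit

In [8], the Dirac boundary condition relates the leading coefficients of the two spinor components by $g_1=-i\gamma g_0$, where $\gamma$ is their extension parameter. Integration by parts turns this into the contact term $c\gamma|g_0|^2$ on the upper component, where $c$ is the speed of light. Their scaling makes $c\gamma$ converge to a multiple of $\theta$.

Theorem A allows the same construction for $N$ particles. Put $\lambda=8\pi\alpha\theta$. With mass $\frac12$ and the rest energy subtracted, consider

$$\mathsf D_c=\begin{pmatrix}\lambda T&cB^*\\cB&-c^2\end{pmatrix}\quad\text{on }\mathcal H\oplus L^2(\mathbb C^N;\mathbb C^N).$$

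Precisely, $(\Psi,\Phi)$ is in the domain if $\Psi\in\mathcal Q$ and there is $h\in\mathcal H$ such that

$$c\langle B\varphi,\Phi\rangle+\lambda T(\varphi,\Psi)=\langle\varphi,h\rangle\quad\text{for all }\varphi\in\mathcal Q .$$

Then $\mathsf D_c(\Psi,\Phi)=(h,\,cB\Psi-c^2\Phi)$. This is an abstract Dirac operator of the kind in [22, Chapters 5–6], with a contact term added. We make no claim of Lorentz covariance.

By (8.1), we can choose $\mu=1+C|\theta|^{1/\alpha}N$ so that $|\lambda|T\le\frac12(Q+\mu\|\cdot\|^2)$.

**Theorem C.** For $c^2\ge2\mu$, the operator $\mathsf D_c$ is self-adjoint, $-\mu$ is in its resolvent set, and

$$\big\|(\mathsf D_c+\mu)^{-1}-(H_\theta+\mu)^{-1}\oplus0\big\|\le\frac C{c\sqrt\mu}.$$

*Proof.* The operator is symmetric by its definition. Put $\beta=c^2/(c^2-\mu)\in(1,2]$ and $\|\varphi\|_\mu^2=Q(\varphi)+\mu\|\varphi\|^2$. The equation $(\mathsf D_c+\mu)(\Psi,\Phi)=(u,v)$ is equivalent to $\Phi=\beta c^{-1}B\Psi-\beta c^{-2}v$ together with

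$$\beta Q(\varphi,\Psi)+\lambda T(\varphi,\Psi)+\mu\langle\varphi,\Psi\rangle=\langle\varphi,u\rangle+\beta c^{-1}\langle B\varphi,v\rangle\qquad(\varphi\in\mathcal Q).$$

The form on the left is bounded on $\mathcal Q$ and is at least $\frac12\|\cdot\|_\mu^2$. So there is a unique solution. The inverse of $\mathsf D_c+\mu$ is thus everywhere defined, symmetric and injective, and $\mathsf D_c$ is self-adjoint.

Let $\|u\|,\|v\|\le1$. Taking $\varphi=\Psi$ gives $\|\Psi\|_\mu\le C\mu^{-1/2}$, and hence $\|\Phi\|\le C/(c\sqrt\mu)$. For $\Psi_0=(H_\theta+\mu)^{-1}u$,

$$Q_\theta(\varphi,\Psi-\Psi_0)+\mu\langle\varphi,\Psi-\Psi_0\rangle=(1-\beta)Q(\varphi,\Psi)+\beta c^{-1}\langle B\varphi,v\rangle .$$

Take $\varphi=\Psi-\Psi_0$ and use $\beta-1\le2\mu/c^2$. This gives $\|\Psi-\Psi_0\|_\mu\le C/c$, so $\|\Psi-\Psi_0\|\le C/(c\sqrt\mu)$. ∎

## References

1. R. Adami, A. Teta, *On the Aharonov–Bohm Hamiltonian*, Lett. Math. Phys. 43 (1998).
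2. Y. Aharonov, A. Casher, *Ground state of a spin-½ charged particle in a two-dimensional magnetic field*, Phys. Rev. A 19 (1979).
3. A. Ataei, D. Lundholm, T. Girardot, *Microscopic derivation of the stationary Chern–Simons–Schrödinger equation for almost-bosonic anyons*, arXiv:2504.17488.
4. M. Correggi, L. Oddis, *Hamiltonians for two-anyon systems*, arXiv:1807.10904.
5. L. Dąbrowski, P. Šťovíček, *Aharonov–Bohm effect with δ-type interaction*, J. Math. Phys. 39 (1998).
6. G. Dell'Antonio, R. Figari, A. Teta, *Statistics in space dimension two*, Lett. Math. Phys. 40 (1997).
7. L. Erdős, V. Vougalter, *Pauli operator and Aharonov–Casher theorem for measure valued magnetic fields*, Comm. Math. Phys. 225 (2002).
8. M. Gallone, A. Michelangeli, D. Noja, *Non-relativistic limit of Dirac Hamiltonians with Aharonov–Bohm fields*, arXiv preprint (February 2025).
9. T. Girardot, N. Rougerie, *A Lieb–Thirring inequality for extended anyons*, arXiv:2209.02543.
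10. S. M. Girvin, A. H. MacDonald, M. P. A. Fisher, S.-J. Rey, J. P. Sethna, *Exactly soluble model of fractional statistics*, Phys. Rev. Lett. 65 (1990).
11. H.-W. Hammer, D. T. Son, *Universal properties of two-dimensional boson droplets*, Phys. Rev. Lett. 93 (2004).
12. L. Hörmander, *$L^2$ estimates and existence theorems for the $\bar\partial$ operator*, Acta Math. 113 (1965).
13. S. Larson, D. Lundholm, *Exclusion bounds for extended anyons*, Arch. Ration. Mech. Anal. 227 (2018).
14. Q. Li, P. A. Nosov, Z. Han, S.-Y. Chen, T. Wang, E. Khalaf, *Resonantly interacting 2e/3 anyons: a controlled microscopic theory of anyon superconductivity*, arXiv:2611.05529.
15. D. Lundholm, *Many-anyon trial states*, arXiv:1608.05067.
16. D. Lundholm, *2D magnetic stability*, arXiv:2410.24156.
17. D. Lundholm, R. Seiringer, *Fermionic behavior of ideal anyons*, arXiv:1712.06218.
18. D. Lundholm, J. P. Solovej, *Hardy and Lieb–Thirring inequalities for anyons*, arXiv:1108.5129.
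19. C. Manuel, R. Tarrach, *Contact interactions of anyons*, Phys. Lett. B 268 (1991).
20. N. Read, E. Rezayi, *Beyond paired quantum Hall states: parafermions and incompressible states in the first excited Landau level*, arXiv:cond-mat/9809384.
21. C. J. Stone, *Consistent nonparametric regression*, Ann. Statist. 5 (1977).
22. B. Thaller, *The Dirac Equation*, Springer, 1992.
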